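\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}
\newcommand{\cum}{\operatorname{\mathsf{cum}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\id}{{\rm id}}

\title[Central limit theorem for the logarithmic energy]{A short proof of the central limit theorem for the logarithmic energy of random zeros on the sphere}
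\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Michelen and Yakir proved that the logarithmic energy of the zeros of the random elliptic polynomial of degree $n$ has variance asymptotic to a positive multiple of $n$ and is asymptotically normal. We give a short proof of their theorem. Green's formula, applied to a suitable random test function, expresses the energy as the integral of a square-integrable function of three Gaussian variables. The limit theorem then follows by polynomial approximation, and a single exact covariance shows that the limiting variance is positive.
\end{abstract}

\maketitle

\section{Introduction}
Let $a_0,\ldots,a_n$ be independent complex random variables, each with density $\pi^{-1}e^{-|z|^2}$. The elliptic (or Kostlan, or $SU(2)$) polynomial of degree $n$ is
\begin{equation}\label{eq:f}
f(z)=f_n(z)=\sum_{j=0}^n a_j\sqrt{\binom nj}\,z^j .
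\end{equation}
Almost surely it has $n$ distinct zeros $\zeta_1,\ldots,\zeta_n$. Stereographic projection identifies $\widehat\bC=\bC\cup\{\infty\}$ with the unit sphere $\bS^2\subset\bR^3$, and turns these zeros into a rotation invariant point process \cite[\S2.3]{HKPV}.

\subsection{Logarithmic energy}
The quantity we study is
\[
\cE_n=-\sum_{i\ne j}\log d(\zeta_i,\zeta_j),\qquad\text{where}\qquad
d(z,w)=\frac{2|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}}
\]
is the chordal distance. Constructing $n$ points for which this energy is almost minimal is the seventh problem on Smale's list \cite{Smale}. Armentano, Beltr\'an and Shub \cite{ABS} found that
\[
\bE[\cE_n]=\Big(\frac12-\log2\Big)(n^2-n)-\frac12 n\log n ,
\]
which exceeds the minimum by only $O(n)$; see \cite{BS} for the asymptotics of the minimum.

\subsection{Main result}
The fluctuations of $\cE_n$ were determined by Michelen and Yakir \cite[Theorem~1.1]{MY}. The purpose of this paper is to give a simpler proof of their theorem.

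\begin{theorem}[Michelen--Yakir]\label{thm:main}
The limit $c_\ast=\lim_{n\to\infty}\Var[\cE_n]/n$ exists and lies in $(0,\infty)$. Moreover, as $n\to\infty$,
\[
\frac{\cE_n-\bE[\cE_n]}{\sqrt{c_\ast n}}\longrightarrow \mathcal N(0,1)\qquad\text{in distribution.}
\]
\end{theorem}

Our proof gives $c_\ast\ge 1/128$, while numerical integration in \cite{MY} gives $c_\ast\approx0.0907$. Besides Theorem~\ref{thm:main}, the paper \cite{MY} contains results on higher moments, concentration and clustering. We neither use nor reprove those.

\subsection{Related works}
The proof in \cite{MY}, which is the only earlier one we know of, computes every cumulant of $\cE_n$ from multi-point Kac--Rice densities with logarithmic weights. It controls these densities near the diagonal by divided differences, proves that they cluster, and assembles the estimates by a combinatorial argument. Positivity of $c_\ast$ is obtained by estimating several explicit integrals. More recently, Wu \cite{Wu} proved an analogous theorem for Bergman determinantal processes, again by expanding the cumulants of the energy.

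Our route is closer to the one that Sodin and Tsirelson \cite{ST} took for smooth linear statistics of the zeros. They used Green's formula to write such a statistic as an integral of $\log|f|$, and then applied the method of Breuer and Major \cite{BM}. That method was extended to vector-valued fields by Arcones \cite{Arcones}, and Guo \cite{Guo} has carried the scheme of \cite{ST} over to common zeros of several sections. Section~\ref{sec:clt} follows this well-known scheme, and we claim no novelty for it.

The closest precedent for our formula for the energy is the work of Angst and Poly \cite{AP}, see also Jubin \cite{Jubin}. By integrating by parts, they wrote the nodal volume of a real function $f$ as the integral of an explicit function of $f$ and its first two derivatives, with powers of $f^2+|\nabla f|^2$ in the denominator. What appears to be new here is a formula of this kind for $\cE_n$ whose integrand is square-integrable, together with the covariance identity \eqref{eq:exact}.

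\subsection{Outline of the proof}
Consider the spherically normalized squares of $f$ and of its covariant derivative,
\begin{equation}\label{eq:pq}
p(z)=\frac{|f(z)|^2}{(1+|z|^2)^n},\qquad
q(z)=\frac{\big|(1+|z|^2)f'(z)-n\bar z f(z)\big|^2}{n(1+|z|^2)^n}.
\end{equation}
As in \cite{ABS,MY}, factoring $f$ shows that $2\cE_n$ differs by a constant from $n\int\log p\dd\mu-\sum_j\log q(\zeta_j)$, where $\mu$ is the uniform probability measure on the sphere. The difficulty lies in the sum over the zeros. Since $p$ vanishes there,
\[
2\sum_j\log q(\zeta_j)=\sum_j U(\zeta_j),\qquad\text{where}\qquad U=\log(p+q^2).
\]
The random function $U$ is smooth, so Green's formula converts this sum into an integral. The integrand at a point depends only on $f,f',f''$ at that point. The reason for taking $q^2$ rather than $q$ is that the integrand then has a finite second moment. It can therefore be approximated in $L^2$ by polynomials, for which the central limit theorem follows from Wick's formula. No correlation function of two or more zeros is needed.

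To see that $c_\ast>0$, we use the common device of testing against one Wiener chaos, here the fourth. This amounts to computing the covariance of $\cE_n$ with $|a_0|^4-4|a_0|^2+2$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up the symmetry and reduces Theorem~\ref{thm:main} to three statements: a local formula for the energy, a limit theorem for local functionals, and a lower bound on the variance. They are proved in Sections~\ref{sec:local}, \ref{sec:clt} and~\ref{sec:positive}, respectively.

\subsection*{Notation}
We always assume that $n\ge2$, and we write:
\begin{itemize}
\item ${\rm d}\mu(z)=\pi^{-1}(1+|z|^2)^{-2}\dd m(z)$, where $m$ is Lebesgue measure;
\item $\Delta=(1+|z|^2)^2\partial_z\partial_{\bar z}$ for the Laplace--Beltrami operator of $\bS^2$;
\item $\nu$ for the law of $(a_0,a_1,a_2)$ on $\bC^3$; functions in $L^2(\nu)$ are real-valued, and a polynomial on $\bC^3$ means a real polynomial in the six real coordinates;
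\item $A\lesssim B$ if $A\le CB$ for an absolute constant $C$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Rewriting the logarithmic energy}
The following identity is \cite[Lemma~2.1]{MY}, which builds on \cite[Proposition~1]{ABS}. We include its short proof. Put $\kappa_n=(\frac12-\log2)n^2-\frac12n\log n+n\log2$.

\begin{lemma}\label{lem:split}
Almost surely,
\[
\cE_n=\kappa_n+\frac n2\int\log p\dd\mu-\frac12\sum_{i=1}^n\log q(\zeta_i).
\]
\end{lemma}

\begin{proof}
Let $M=|a_n|^2\prod_j\frac{1+|\zeta_j|^2}{4}$. From $f(z)=a_n\prod_j(z-\zeta_j)$ we get
\begin{equation}\label{eq:factor}
p(z)=M\prod_j d(z,\zeta_j)^2,\qquad q(\zeta_i)=\frac{4M}{n}\prod_{j\ne i}d(\zeta_i,\zeta_j)^2 .
\end{equation}
For fixed $\zeta$, the function $d(\cdot,\zeta)^2/4$ is uniformly distributed on $[0,1]$ under $\mu$. Hence
\[
\int\log p\dd\mu=\log M+n(\log4-1),\qquad \sum_i\log q(\zeta_i)=n\log\frac{4M}n-2\cE_n .
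\]
Eliminating $\log M$ gives the lemma.
\end{proof}

\subsection{Spherical symmetry}
An element $g=\left(\begin{smallmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{smallmatrix}\right)$ of $SU(2)$ rotates the sphere and acts on polynomials of degree at most $n$ by
\[
gz=\frac{\beta+\bar\alpha z}{\alpha-\bar\beta z},\qquad f^g(z)=(\alpha-\bar\beta z)^nf(gz),
\]
so that $(f^g)^h=f^{gh}$. Under the Haar probability measure ${\rm d}g$, the point $g0=\beta/\alpha$ has law $\mu$, and $s(g)=|\beta|^2$ is uniform on $[0,1]$. Since $\bE[f(z)\overline{f(w)}]=(1+z\bar w)^n$,
\begin{equation}\label{eq:kernel}
\bE\big[f^g(z)\overline{f^h(w)}\big]=\big\langle g(1,z)^{\sf T},\,h(1,w)^{\sf T}\big\rangle^n .
\end{equation}
The Gaussian process $(f^g)_{g\in SU(2)}$ is therefore stationary: for each fixed $h$, it has the same law as $(f^{hg})_{g\in SU(2)}$.

Let $X(g)=(X_0(g),X_1(g),X_2(g))$ be the first three coefficients of $f^g$ in the basis $\sqrt{\binom nj}z^j$. Then $X(\id)=(a_0,a_1,a_2)$, and every $X(g)$ has law $\nu$. With $z=g0$ we have
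\[
X_0(g)=\alpha^nf(z),\qquad \sqrt n\,X_1(g)=\alpha^{n-2}\big(f'(z)-n\alpha\bar\beta f(z)\big).
\]
As $|\alpha|^2=1/(1+|z|^2)$ and $\alpha\bar\beta=\bar z/(1+|z|^2)$, this gives
\begin{equation}\label{eq:Xpq}
|X_0(g)|^2=p(g0),\qquad |X_1(g)|^2=q(g0).
\end{equation}
It follows that replacing $f$ by $f^g$ replaces $p,q$ by $p\circ g$, $q\circ g$. In particular, $p$ and $q$ extend smoothly to the whole sphere.

\subsection{Local functionals}
\begin{definition}
For $G\in L^2(\nu)$, let
\[
T_n(G)=\sqrt n\int_{SU(2)}\Big(G(X(g))-\int G\dd\nu\Big)\dd g .
\]
We call $G$ \emph{phase invariant} if $G(\lambda x_0,\lambda\omega x_1,\lambda\omega^2x_2)=G(x_0,x_1,x_2)$ whenever $|\lambda|=|\omega|=1$.
\end{definition}

By Fubini's theorem and Jensen's inequality, $T_n(G)$ is a centered square-integrable random variable. For $\delta={\rm diag}(e^{i\theta},e^{-i\theta})$ we have $X_j(g\delta)=e^{i(n-2j)\theta}X_j(g)$. So a phase invariant $G$ satisfies
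\begin{equation}\label{eq:phase}
G(X(g\delta))=G(X(g))\qquad\text{for all diagonal }\delta\in SU(2).
\end{equation}

Theorem~\ref{thm:main} follows from the next three results, of which the first is the main point.

\begin{theorem}\label{thm:local}
There are functions $F_n\in L^2(\nu)$, converging in $L^2(\nu)$ to a phase invariant function $F_\infty$, such that almost surely
\[
\cE_n=\kappa_n+n\int_{SU(2)}F_n(X(g))\dd g .
\]
\end{theorem}

\begin{theorem}\label{thm:clt}
Suppose that $G_n\to G$ in $L^2(\nu)$ and that $G$ is phase invariant. Then $\Var[T_n(G_n)]$ has a finite limit $\sigma^2\ge0$, and $T_n(G_n)\to\mathcal N(0,\sigma^2)$ in distribution.
\end{theorem}

\begin{theorem}\label{thm:positive}
For every $n\ge2$,
\[
\frac{\Var[\cE_n]}{n}\ge\frac18\Big(\frac{n(n-1)}{4n^2-1}\Big)^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:local} gives $(\cE_n-\bE[\cE_n])/\sqrt n=T_n(F_n)$. By Theorem~\ref{thm:clt}, the variance of this random variable has a finite limit $c_\ast$, and its law converges to $\mathcal N(0,c_\ast)$. By Theorem~\ref{thm:positive}, $c_\ast\ge1/128$.
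\end{proof}

\section{A local formula for the energy. Proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{Green's formula}
For a smooth function $U$ on the sphere and a point $\zeta$, Green's formula states that
\[
\int\Delta U\dd\mu=0,\qquad \int\log\big(d(z,\zeta)^2\big)\,\Delta U(z)\dd\mu(z)=U(\zeta)-\int U\dd\mu .
\]
Summing over the zeros and using \eqref{eq:factor}, we obtain the Poincar\'e--Lelong formula
\[
\sum_jU(\zeta_j)=n\int U\dd\mu+\int(\log p)\,\Delta U\dd\mu .
\]
This is a deterministic identity, so $U$ may depend on $f$. Almost surely $f$ has $n$ simple zeros in $\bC$, and then $p$ and $q$ have no common zero on the sphere. Thus $U=\log(p+q^2)$ is smooth, and $U(\zeta_j)=2\log q(\zeta_j)$. Lemma~\ref{lem:split} becomes
\begin{equation}\label{eq:local}
\cE_n=\kappa_n+n\int\Big(\frac12\log p-\frac14U-\frac14(\log p)\frac{\Delta U}{n}\Big)\dd\mu .
\end{equation}

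\subsection{The integrand}
For $x\in\bC^3$ and $2\le n\le\infty$, put
\[
b=\sqrt{2(1-1/n)}\,x_2,\qquad u=x_1\bar x_0,\qquad v=b\bar x_1-u,\qquad \tau=|b|^2+|x_0|^2-(3-2/n)|x_1|^2,
\]
and
\[
Q_0=|x_0|^2+|x_1|^4,\qquad Q_1=u+2|x_1|^2v,\qquad Q_2=|x_1|^2-|x_0|^2+2|v|^2+2|x_1|^2\tau .
\]

\begin{claim}\label{claim:laplacian}
We have $\frac1n\Delta U(g0)=\Lambda_n(X(g))$, where $\Lambda_n(x)=Q_2/Q_0-|Q_1|^2/Q_0^2$.
\end{claim}

\begin{proof}
Replacing $f$ by $f^g$ replaces $U$ by $U\circ g$, and $\Delta$ commutes with rotations. So we may take $g=\id$ and $x=(a_0,a_1,a_2)$. Use the coordinate $w=\sqrt n\,z$, in which $\frac1n\Delta=\partial_w\partial_{\bar w}$ at the origin and
\[
\tilde f(w)=f(w/\sqrt n)=x_0+x_1w+\tfrac12bw^2+O(|w|^3).
\]
Write $\equiv$ for equality up to multiples of $w^2$ and $\bar w^2$ and terms of order three. Such terms do not affect the value, the gradient or the Laplacian at the origin. We have $(1+|w|^2/n)^{-n}\equiv1-|w|^2$ and
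\[
(1+|w|^2/n)\tilde f'(w)-\bar w\tilde f(w)\equiv x_1+bw-x_0\bar w-(1-1/n)x_1|w|^2 .
\]
Inserting these into \eqref{eq:pq} gives
\[
p\equiv|x_0|^2+2\re(uw)+(|x_1|^2-|x_0|^2)|w|^2,\qquad q\equiv|x_1|^2+2\re(vw)+\tau|w|^2 .
\]
Hence $p+q^2\equiv Q_0+2\re(Q_1w)+Q_2|w|^2$. Applying $\partial_w\partial_{\bar w}$ to the logarithm at $w=0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $2\le n\le\infty$, define $\nu$-almost everywhere
\[
F_n(x)=\frac12\log|x_0|^2-\frac14\log Q_0-\frac14\Lambda_n(x)\log|x_0|^2 .
\]
The formula for $\cE_n$ follows from \eqref{eq:local}, \eqref{eq:Xpq} and Claim~\ref{claim:laplacian}. The substitution $x\mapsto(\lambda x_0,\lambda\omega x_1,\lambda\omega^2x_2)$ multiplies $u$, $v$ and $Q_1$ by $\omega$, and it fixes $Q_0$ and $Q_2$. So each $F_n$ is phase invariant. Clearly $F_n\to F_\infty$ almost everywhere, and it remains to find a majorant in $L^2(\nu)$.

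Let $R=1+|x|$. We have $|v|\lesssim R|x_1|$ and $|\tau|\lesssim R^2$, as well as $|x_0|\le Q_0^{1/2}$ and $|x_1|\le Q_0^{1/4}$. Therefore
\[
|Q_1|\lesssim|x_0||x_1|+R|x_1|^3\lesssim R\,Q_0^{3/4},\qquad |Q_2|\lesssim R|x_0|+R^2|x_1|^2\lesssim R^2Q_0^{1/2}.
\]
Since $Q_0=Q_0^{2/3}Q_0^{1/3}\ge|x_0|^{4/3}|x_1|^{4/3}$, we conclude that
\begin{equation}\label{eq:Lambda}
|\Lambda_n(x)|\lesssim R^2Q_0^{-1/2}\le R^2|x_0x_1|^{-2/3}.
\end{equation}
Together with $|x_0|^2\le Q_0\le R^4$, this gives, uniformly in $n$,
\[
|F_n(x)|\lesssim R^2\big(1+\big|\log|x_0|\big|\big)\big(1+|x_0x_1|^{-2/3}\big).
\]
The right-hand side belongs to $L^2(\nu)$, because $|z|^{-4/3}(1+\log^2|z|)$ is locally integrable on $\bC$. Dominated convergence completes the proof.
\end{proof}

\begin{remark*}
With $\log(p+q)$ in place of $U$, the factor $Q_0^{-1/2}$ in \eqref{eq:Lambda} would become $(|x_0|^2+|x_1|^2)^{-1}$, which just fails to be square-integrable on $\bC^2$. The combination $p+q^2$ matches the behavior of $f$ near a double zero, where $|f|$ is comparable to $|f'|^2$.
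\end{remark*}

\section{Fluctuations of local functionals. Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

We use two classical facts about Gaussian vectors.

\begin{fact}[Gebelein's inequality \cite{Gebelein}, {\cite[Chapter~10]{Janson}}]\label{fact:gebelein}
Let $(Y,Y')$ be a circularly symmetric complex Gaussian vector in which both $Y$ and $Y'$ have law $\nu$, and let $\|\Sigma\|$ be the operator norm of $\Sigma=(\bE[Y_j\overline{Y'_k}])_{j,k}$. Then, for all $G\in L^2(\nu)$,
\[
\big|\Cov[G(Y),G(Y')]\big|\le\|\Sigma\|\,\|G\|_{L^2(\nu)}^2 .
\]
\end{fact}

Indeed, in the coordinates given by the singular value decomposition of $\Sigma$, the real components of $Y$ and $Y'$ form six independent pairs with correlations in $[0,\|\Sigma\|]$. The inequality then follows by expanding in Hermite polynomials and applying Cauchy--Schwarz.

\begin{fact}[Wick's formula for cumulants \cite{LS}]\label{fact:wick}
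Let $W_1,\ldots,W_k$ be monomials in centered jointly Gaussian real variables. Each pairing of all their factors defines a graph on $\{1,\ldots,k\}$, in which $i$ and $j$ are adjacent if a factor of $W_i$ is paired with a factor of $W_j$. The joint cumulant $\cum(W_1,\ldots,W_k)$ is the sum, over the pairings whose graph is connected, of the product of the covariances of the pairs.
\end{fact}

\subsection{Decay of correlations}
Let $\Sigma_n(g)=\big(\bE[X_j(g)\bar a_k]\big)_{0\le j,k\le2}$. For $s\in[0,1]$, let $r_s\in SU(2)$ be the element with $\alpha=\sqrt{1-s}$ and $\beta=\sqrt s$.

\begin{lemma}\label{lem:decay}
We have $\|\Sigma_n(g)\|\lesssim e^{-ns(g)/4}$. Also, $\Sigma_n(r_{y/n})$ converges as $n\to\infty$ for each $y\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel},
\[
K(z,w)=\bE\Big[f^g\big(z/\sqrt n\big)\overline{f\big(\bar w/\sqrt n\big)}\Big]
=\Big(\alpha+\frac{\beta w-\bar\beta z}{\sqrt n}+\frac{\bar\alpha zw}{n}\Big)^n .
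\]
For $j,k\le2$, the coefficient of $z^jw^k$ in $K$ is $\ell_j\ell_k\Sigma_n(g)_{jk}$, where $\ell_0=\ell_1=1$ and $\ell_2=\sqrt{(1-1/n)/2}\ge1/2$. Let $s=s(g)$, so that $|\alpha|\le1-s/2$. For $|z|=|w|=1$,
\[
|K(z,w)|\le\exp\Big(-\frac{ns}2+2\sqrt{ns}+1\Big)\le e^{5-ns/4}.
\]
If $g=r_{y/n}$, then $K(z,w)\to\exp\big(-y/2+\sqrt y\,(w-z)+zw\big)$ uniformly on $|z|=|w|=1$. Both assertions now follow from Cauchy's integral formula.
\end{proof}

For $G\in L^2(\nu)$, let $\rho_n(g)=\Cov[G(X(g)),G(X(\id))]$. Stationarity, Fact~\ref{fact:gebelein} and Lemma~\ref{lem:decay} give
\begin{equation}\label{eq:rho}
\Var[T_n(G)]=n\int\rho_n(g)\dd g,\qquad |\rho_n(g)|\lesssim e^{-ns(g)/4}\|G\|^2_{L^2(\nu)} .
\end{equation}
Since $s(g)$ is uniform on $[0,1]$, we have $\int e^{-ns(g)/4}\dd g\le4/n$. Hence, uniformly in $n$,
\begin{equation}\label{eq:bounded}
\|T_n(G)\|_{L^2}\lesssim\|G\|_{L^2(\nu)} .
\end{equation}

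\subsection{Polynomial approximation}
\begin{lemma}\label{lem:poly}
Theorem~\ref{thm:clt} holds when $G_n=G$ is a fixed phase invariant polynomial.
\end{lemma}

\begin{proof}
We start with the variance. For diagonal $\delta,\delta'\in SU(2)$, stationarity and \eqref{eq:phase} give
\[
\rho_n(\delta g\delta')=\Cov[G(X(\delta g)),G(X(\delta))]=\rho_n(g).
\]
Every $g$ has the form $\delta r_{s(g)}\delta'$, so
\[
\Var[T_n(G)]=\int_0^n\rho_n(r_{y/n})\dd y .
\]
By Fact~\ref{fact:wick}, $\rho_n(g)$ is a polynomial, not depending on $n$, in the real and imaginary parts of the entries of $\Sigma_n(g)$. Thus the integrand converges pointwise by Lemma~\ref{lem:decay}. By \eqref{eq:rho} it is dominated by a multiple of $e^{-y/4}$, and the variance has a finite limit $\sigma^2$.

Now fix $k\ge3$. By multilinearity, the $k$th cumulant of $T_n(G)$ is
\[
n^{k/2}\int_{SU(2)^k}\cum\big(G(X(g_1)),\ldots,G(X(g_k))\big)\dd g_1\cdots{\rm d}g_k .
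\]
Expand $G$ into monomials and apply Fact~\ref{fact:wick}. The integrand becomes a finite linear combination, with coefficients independent of $n$, of products of covariances, each associated with a connected graph on $\{1,\ldots,k\}$. In each product, keep one covariance for every edge $\{i,j\}$ of a spanning tree, and bound the others by $1$. By stationarity and Lemma~\ref{lem:decay}, the covariance kept for $\{i,j\}$ is $O(e^{-ns(g_j^{-1}g_i)/4})$. Integrating out the leaves of the tree one at a time gives a factor $O(1/n)$ for each of its $k-1$ edges. The $k$th cumulant is therefore $O_{G,k}(n^{1-k/2})$, which tends to zero. By the method of moments, $T_n(G)\to\mathcal N(0,\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Choose polynomials $P_k\to G$ in $L^2(\nu)$. Averaging over the phases $(\lambda,\omega)$ is a contraction of $L^2(\nu)$ that fixes $G$ and maps polynomials to polynomials, so we may take each $P_k$ to be phase invariant. Let $\sigma_k=\lim_n\|T_n(P_k)\|_{L^2}$, which exists by Lemma~\ref{lem:poly}. By \eqref{eq:bounded},
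\[
\varepsilon_k=\limsup_{n\to\infty}\|T_n(G_n)-T_n(P_k)\|_{L^2}\lesssim\|G-P_k\|_{L^2(\nu)}\xrightarrow{k\to\infty}0 .
\]
The upper and lower limits of $\|T_n(G_n)\|_{L^2}$ both lie within $\varepsilon_k$ of $\sigma_k$. They therefore have a common finite value $\sigma$, and $\sigma_k\to\sigma$. Finally, for $t\in\bR$, Lemma~\ref{lem:poly} gives
\[
\limsup_{n\to\infty}\big|\bE[e^{itT_n(G_n)}]-e^{-\sigma_k^2t^2/2}\big|\le|t|\,\varepsilon_k .
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

\section{Positivity of the variance. Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

Let $H(z)=|z|^4-4|z|^2+2$. Recall that $|a_0|^2$ is a standard exponential variable, and that
\begin{equation}\label{eq:gamma}
\int_0^\infty t^ke^{-t}\log t\dd t=k!\Big(\sum_{j=1}^k\frac1j-\gamma\Big),
\end{equation}
where $\gamma$ is Euler's constant. This gives
\begin{equation}\label{eq:H}
\bE[H(a_0)]=0,\qquad \bE[H(a_0)^2]=4,\qquad \bE\big[H(a_0)\log|a_0|^2\big]=-1 .
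\end{equation}

We also need two conditional expectations of $H(a_0)$. If $Y$ is a centered complex Gaussian with $\bE|Y|^2=1-t$, then expanding the powers shows that
\[
\bE[H(y+Y)]=|y|^4-4t|y|^2+2t^2,\qquad y\in\bC .
\]
Fix $g$ and write $s=s(g)$ and $X_j=X_j(g)$. By \eqref{eq:kernel}, $\bE[f^g(z)\bar a_0]=(\alpha-\bar\beta z)^n$. So the coefficients of $a_0$ along the orthonormal variables $X_0$ and $X_1$ have squared moduli
\[
A=(1-s)^n\qquad\text{and}\qquad B=ns(1-s)^{n-1},
\]
respectively. Taking $t=A$ and then $t=A+B$ above, we obtain
\begin{align}
\bE[H(a_0)\mid X_0]&=A^2H(X_0),\label{eq:cond1}\\
\bE[H(a_0)\mid X_0=0,\,X_1]&=B^2|X_1|^4-4(A+B)B|X_1|^2+2(A+B)^2 .\label{eq:cond2}
\end{align}
The averages over $g$ that will occur are the beta integrals
\begin{equation}\label{eq:beta}
n\int_0^1A^2\dd s=\frac n{2n+1},\qquad n\int_0^1AB\dd s=\frac{n}{2(2n+1)},\qquad n\int_0^1B^2\dd s=\frac{n^2}{4n^2-1}.
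\end{equation}

\begin{lemma}\label{lem:exact}
For every $n\ge2$,
\begin{equation}\label{eq:exact}
\bE[\cE_nH(a_0)]=\frac{n(n-1)}{2(4n^2-1)} .
\end{equation}
\end{lemma}

\begin{proof}
We treat the two random terms of Lemma~\ref{lem:split} in turn. By \eqref{eq:Xpq}, \eqref{eq:cond1} and \eqref{eq:H},
\begin{equation}\label{eq:first}
\bE\Big[H(a_0)\,n\int\log p\dd\mu\Big]=-n\int_0^1A^2\dd s .
\end{equation}

For the sum over the zeros we use the one-point Kac--Rice formula with weights \cite[Theorem~6.4]{AW}. For bounded continuous functions $\psi$ and $\varphi$, it states that
\begin{align*}
\bE\Big[\psi(a_0)\sum_j\varphi(q(\zeta_j))\Big]
&=\int_\bC\bE\big[\psi(a_0)\varphi(q(z))\,|f'(z)|^2\,\big|\,f(z)=0\big]\frac{{\rm d}m(z)}{\pi(1+|z|^2)^n}\\
&=n\int_{SU(2)}\bE\big[\psi(a_0)\varphi(|X_1|^2)\,|X_1|^2\,\big|\,X_0=0\big]\dd g ,
\end{align*}
where the second equality comes from \eqref{eq:pq} and \eqref{eq:Xpq}. Both sides are integrals of $\psi\otimes\varphi$ against finite measures, which must then coincide. So the formula holds for all Borel $\psi,\varphi$ for which the right-hand side converges absolutely. Since $|X_1|^2$ is standard exponential and independent of $X_0$, this is the case for $\psi=H$ and $\varphi(t)=\log t+\gamma-1$.

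The added constant $\gamma-1$ does not affect the left-hand side, because there are exactly $n$ zeros and $\bE[H(a_0)]=0$. By \eqref{eq:gamma}, $\int_0^\infty t^k\varphi(t)e^{-t}\dd t$ equals $0,1,5$ for $k=1,2,3$. Hence \eqref{eq:cond2} yields
\begin{equation}\label{eq:second}
\bE\Big[H(a_0)\sum_j\log q(\zeta_j)\Big]=n\int_0^1\big(5B^2-4(A+B)B\big)\dd s=n\int_0^1(B^2-4AB)\dd s .
\end{equation}
Subtracting \eqref{eq:second} from \eqref{eq:first}, and using Lemma~\ref{lem:split} and \eqref{eq:beta}, we get
\[
2\,\bE[\cE_nH(a_0)]=n\int_0^1(4AB-A^2-B^2)\dd s=\frac n{2n+1}-\frac{n^2}{4n^2-1}=\frac{n(n-1)}{4n^2-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $V_n=\sqrt n\int H(X_0(g))\dd g$, which is centered. By stationarity, \eqref{eq:cond1}, \eqref{eq:H} and \eqref{eq:beta},
\[
\Var[V_n]=4n\int_0^1A^2\dd s\le2 .
\]
The polynomial $f^g$ has the same law as $f$, and its zeros have the same energy as those of $f$. So $\bE[\cE_nH(X_0(g))]=\bE[\cE_nH(a_0)]$ for every $g$, and $\Cov[\cE_n,V_n]=\sqrt n\,\bE[\cE_nH(a_0)]$. The Cauchy--Schwarz inequality gives
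\[
n\,\big(\bE[\cE_nH(a_0)]\big)^2\le2\Var[\cE_n],
\]
and the theorem follows from Lemma~\ref{lem:exact}.
\end{proof}

\end{document}
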